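# Causal Inference from Self-controlled Case Series with Unmeasured Time-varying Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-controlled case series (SCCS) removes confounding by fixed characteristics and needs data on cases only. Its main weakness is unmeasured confounding that changes over time, as when people are vaccinated while they are temporarily well. We show that such confounding can also be removed, using only the vaccination dates and later event times of the cases. Suppose that vaccination multiplies the event rate by a transient effect curve. If the unmeasured health state is a Markov process with $R$ states and unknown time-varying rates, then $2R$ distinct vaccination dates identify the curve, whereas $2R-1$ need not. Stationarity, completeness conditions and negative controls are unnecessary, and vaccination may depend on earlier events. For a rate ratio that is constant over the risk window, we determine the minimax error from $n$ cases, up to logarithms, under any sequence of bounds on the singular values of the confounding. The error is $R^{3/2}/\sqrt n$ for $R$ states and is nearly parametric for a latent diffusion. With no model for the confounder, a positivity condition gives the exact order $1/\log n$. We also give a finite-sample test of no effect that allows fatal outcomes.

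## 1. Introduction

The timing of a vaccination usually depends on the health of the recipient. Doses are postponed during an illness, for example, and that illness may also raise the rate of the adverse event under study. Such changes in health are seldom recorded. They can make a harmless vaccine appear protective, or conceal a side effect.

The self-controlled case series (SCCS) of Farrington (1995) compares periods within individuals who experienced the event. Perényi, Piccininni and Stensrud (2026) recently gave the design a formal causal interpretation. Their sufficient conditions require that all time-varying confounders are measured. They also require stationary potential outcomes given the covariates, conditionally independent events, and no effect of events on later vaccination.

Some of these requirements have been relaxed. There are methods for an unspecified common age effect (Farrington and Whitaker, 2006; Denz et al., 2026), event-dependent exposure (Farrington et al., 2009) and event-dependent observation (Farrington et al., 2011). All retain the assumption that unmeasured confounders are fixed. Approaches to unmeasured time-varying confounding bring in further information, such as an active comparator (Hallas et al., 2021), or aim to detect the bias (Bots et al., 2025).

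The closest mathematical work concerns additive panel models with latent factors (Athey et al., 2021; Farias et al., 2021). Callaway and Tsyawo (2023) use staggered treatment dates for identification under rank conditions, which play the part of completeness in proximal inference (Miao et al., 2018). Moon and Weidner (2015) exploit the low rank of the difference between two factor structures, as we do. Armstrong et al. (2025) allow arbitrarily weak factors when the regressor has substantial variation of high rank. These results do not cover a case series. There, an individual may contribute a single event, the effect is multiplicative, and the indicator of the risk window is itself close to low rank.

Here we show that a case series identifies the causal rate ratio under unmeasured time-varying confounding. Theorem 1 gives the exact number of vaccination dates needed for a latent process with $R$ states. Theorem 2 gives the optimal estimation error, up to logarithms, for any sequence of bounds on the singular values of the confounding. Theorem 3 treats effects that fade gradually, and Theorem 4 treats a confounder with unrestricted dynamics. To our knowledge, these are the first such results for the design.

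## 2. A motivating target trial

Individuals are independent and identically distributed, and are followed over $[0,b]$. We consider one dose, with a risk window of known length $m<b$. Let $N^a$ be the point process of events that an individual would experience if vaccinated at time $a$. Let $N^\infty$ be the process without vaccination.

The target trial assigns either vaccination at time zero or no vaccination. Its estimand is the continuous-time version of that of Perényi et al. (2026).

**Definition 1 (Cumulative rate ratio).** $CRR_m=E\,N^0(0,m]\,/\,E\,N^\infty(0,m]$.

## 3. Data generation

Let $A\in[0,b]\cup\{\infty\}$ be the vaccination date, and let $N=N^A$ be the observed events. The filtration $(\mathcal F_t)$ records everything about an individual, measured or not, when vaccination is withheld. The date $A$ is determined by the history before vaccination, so we take it to be a stopping time. It may depend in any way on past health and past events. We suppose that $N^\infty$ has an integrable $\mathcal F_t$-intensity $u(t)$.

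**Assumption 1 (Transient proportional effect).** There is a bounded measurable function $\theta(\cdot)>0$, with $\theta(s)=1$ for $s>m$, such that
$$
E[N(dt)\mid A]=\theta(t-A)\,E[N^\infty(dt)\mid A]\quad(t>A),\qquad
E\,N^0(dt)=\theta(t)\,E\,N^\infty(dt).
$$

This is a multiplicative structural mean model (Robins, 1994). It holds, for example, if vaccination multiplies every individual's rate by $\theta(\cdot)$ and neither the dose nor the events it causes alter later health. We call the effect *constant* if $\theta(s)=\theta$ on $(0,m]$, as in the usual SCCS model. Then $CRR_m=\theta$. We make no exchangeability assumption.

A *case* is an individual with $S=N(A,b]\ge1$. The data are $n$ independent cases, each providing $A$ and the event times after $A$. Write $E_c$ for expectation among cases, and let $\nu$ dominate the law of $A$ on $[0,b]$. For $t>a$, define the *confounding kernel* $x$ by
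$$
x(a,t)\,\nu(da)=E[\mathbb 1(A\in da)\,u(t)]/\Pr(\text{case}).
$$
Non-cases have no events after $A$, so Assumption 1 gives
$$
E_c[\mathbb 1(A\in da)\,N(dt)]=\theta(t-a)\,x(a,t)\,\nu(da)\,dt,\qquad t>a. \tag{1}
$$
The left side is observable. The task is to separate the two factors on the right.

**Definition 2 (Order of confounding).** The kernel has *order $R$* if $x(a,t)=g(a)^\top h(t)$ almost everywhere on $\{t>a\}$, for some measurable $g,h$ with values in $\mathbb R^R$.

The standard model $u(t)=U\lambda(t)$, with frailty $U$ and common trend $\lambda$, has order 1. Unrestricted individual rates in each of $R$ calendar strata give order $R$.

To describe confounding of infinite order, fix an interval $I=[a_0,a_1]$ of dates, with $a_1<a_0+m$ and $a_1+m\le b$. When $A$ has a density on $I$, regard $x$ as the kernel of an $L^2$ operator on the square $I\times(I+m)$. Let $s_1(x)\ge s_2(x)\ge\cdots$ be its singular values and let $\|x\|_*=\sum_js_j(x)$.

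**Proposition 1 (Latent Markov health).** Let $u(t)=U\,r(t,Z_t)$ for almost every $t$, where $U$ is integrable and $\mathcal F_0$-measurable, $r$ is bounded, and $Z$ is Markov with respect to $(\mathcal F_t)$.

1. Suppose that $Z$ has $R$ states and bounded measurable time-varying transition rates. It may also have an extra absorbing state in which $r=0$. Then $x$ has order $R$.
2. Suppose that $Z$ is a uniformly elliptic diffusion on a $d$-dimensional torus, with smooth time-varying coefficients. Suppose also that $E[U\mathbb 1(A\in da,Z_{a_1}\in dz)]$ has a square-integrable density for $a\in I$. Then $s_j(x)\le C\exp(-cj^{2/d})$ for some $c,C>0$.

None of $U$, $Z$, $r$ or the dynamics is known to the analyst. The absorbing state accommodates death or dropout that depends on latent health. All proofs are in Appendix A.

## 4. Identification

Call a model *positive* if $E[u(t)\mid A]>0$ for almost every $t\in(A,b]$.

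**Theorem 1 (Number of vaccination dates).** Consider positive models that satisfy Assumption 1 and have order $R$.

1. Suppose that the law of $A$ on $[0,b-m)$ is not concentrated on fewer than $2R$ points. Then the law of the case data determines $\theta(\cdot)$ almost everywhere.
2. For any $2R-1$ or fewer dates and any $\vartheta>0$, there are two such models with these dates and the same law of $(A,N)$. One has no effect, and the other has constant effect $\vartheta$.

The risk windows of different cohorts end at different times, which leaves a triangular pattern of full rank in (1). Two competing accounts of the confounding can together absorb only $2R-1$ dimensions of this pattern.

The curve need not be smooth or have a jump, and the latent states need not be distinguishable. If vaccination dates are continuously distributed, the curve is identified among all models of finite order, without knowledge of $R$.

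## 5. Estimation

### 5.1. Constant effects

Suppose that the effect is constant and that $A$ has a density on $I$. Rescale $I\times(I+m)$ to the unit square, with coordinate $y$ for the vaccination date and $z$ for the event time. Rescale $x$ as a density. By (1), the mean density of events per case is
$$
f=\theta^Vx,\qquad V(y,z)=\mathbb 1(z<y).
$$

**Assumption 2 (Bounds).** For a known $\kappa\ge4$, we have $\theta\in[1/\kappa,\kappa]$, $x\in[1/\kappa,\kappa]$ on the square, and $E_c\exp(S/\kappa)\le\kappa$.

No smoothness is imposed on $x$, and the events of an individual may be dependent.

Divide the square into a $K\times K$ grid. Let $\hat F_1$ and $\hat F_0$ be the tables of event counts inside and outside the risk window, multiplied by $K/n$. At the true $\theta$, the table $\hat F_1/\theta+\hat F_0$ estimates the events that would have occurred without vaccination. We choose the value that brings this table closest to rank $R$:
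$$
\hat\theta_R\in\operatorname*{arg\,min}_{\vartheta\in[1/\kappa,\kappa]}s_{R+1}\big(\hat F_1/\vartheta+\hat F_0\big),\qquad K=\lceil4R\log(eR)\rceil. \tag{2}
$$

For any sequence $\varepsilon_j\in[0,\infty]$, let $\mathcal P(\varepsilon)$ contain the constant-effect models that satisfy Assumptions 1 and 2 and have $s_{j+1}(x)\le\varepsilon_j$ for all $j\ge1$. Define
$$
\rho_n=\min\Big\{1,\ \inf_{R\ge1}\Big(R\varepsilon_R+\frac{R^{3/2}}{\sqrt n}\Big)\Big\}.
$$

**Theorem 2 (Minimax error).** There are $c,C,n_0>0$, depending only on $\kappa$, such that for every sequence $\varepsilon$ and every $n\ge n_0$,
$$
\frac{c\,\rho_n}{\log^6n}\ \le\ \inf_{\hat\theta}\sup_{\mathcal P(\varepsilon)}E_c|\hat\theta-CRR_m|\ \le\ C\rho_n\log^3n .
$$
The estimator (2), with a minimising $R$, attains the upper bound. For confounding of a fixed order $R$, its risk is uniformly $O(n^{-1/2})$, and this order is optimal.

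Up to logarithmic factors, the theorem gives the following rates.

| Confounding | Bound on singular values | Minimax error |
|---|---|---|
| Markov, $R\le n^{1/3}$ states | $\varepsilon_j=0$ for $j\ge R$ | $R^{3/2}n^{-1/2}$ |
| Diffusion | $\varepsilon_j=C\exp(-cj^{2/d})$ | $n^{-1/2}$ |
| Polynomial decay | $\varepsilon_j=j^{-\alpha}$, $\alpha>1$ | $n^{-(\alpha-1)/(2\alpha+1)}$ |

The lower bound in the first row already holds for populations with $R$ latent classes. To use (2), one needs only an upper bound on the number of states.

### 5.2. Effect curves

The parametric rate does not depend on an abrupt end to the effect. Suppose that $w=1/\theta(\cdot)$ belongs to a compact subset $\mathcal W$ of a finite-dimensional subspace of $L^\infty$. Every member takes values in $[1/\kappa,\kappa]$ and equals 1 beyond $m$. Splines that return smoothly to 1 are an example.

Let $\mathcal D$ be the span of differences of members of $\mathcal W$. Functions whose essential supports have different right endpoints are linearly independent. The nonzero members of $\mathcal D$ therefore have finitely many such endpoints $e_1,\dots,e_p$. Take $I$ shorter than $\min_ke_k$. Let $\hat X_k(w)$ be the $K\times K$ table on $I\times(I+e_k)$ in which an event at time $t$ has weight $Kw(t-A)/n$.

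**Theorem 3.** Suppose that Assumption 1 holds with $1/\theta\in\mathcal W$, that $x$ has order $R$, and that Assumption 2 holds on each of these squares. Let $\hat w$ minimise $\max_ks_{R+1}(\hat X_k(w))$ over $\mathcal W$. There are $K$ and $C$, depending only on $\mathcal W,R,\kappa$ and $I$, for which
$$
E_c\|1/\hat w-\theta\|_\infty\le Cn^{-1/2}.
$$

### 5.3. Unrestricted confounding

Return to constant effects. Let $W$ be the individual's entire latent health trajectory, which determines $u$ and may have any distribution. Suppose that $A$ has a conditional density $p(\cdot\mid W)$. Then $x$ is an average of kernels of rank one, and
$$
\|x\|_*\le E\big[\|p(\cdot\mid W)\|_2\,\|u\|_2\big]/\Pr(\text{case}).
$$
Bounding the right side is a positivity and moment condition: health may strongly influence the vaccination date but may not determine it.

Give each event with $|y-z|>n^{-1/4}$ the weight $1/|y-z|$. Let $\Sigma_1$ and $\Sigma_0$ be the total weights inside and outside the risk window, divided by $n$. Let $\tilde\theta$ be $\Sigma_1/\Sigma_0$ truncated to $[1/\kappa,\kappa]$, with $\tilde\theta=1$ if $\Sigma_0=0$.

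**Theorem 4.** Over the constant-effect models that satisfy Assumptions 1 and 2 and $\|x\|_*\le\kappa$, the minimax absolute error for $CRR_m$ is of exact order $1/\log n$. The estimator $\tilde\theta$ attains this order.

Identification here has the same source as in regression discontinuity designs where individuals control their assignment imprecisely (Lee, 2008). The logarithm is that of triangular truncation (Kwapień and Pełczyński, 1970).

## 6. Testing

Under the sharp null hypothesis that $N^a=N^\infty$ for all $a$, Assumption 1 holds automatically. We may then keep only each individual's first event. Proposition 1(1) applies to this outcome if health before the event follows an $R$-state Markov process and the event leads to the absorbing state. The event may be common or fatal, and may change later health and vaccination arbitrarily.

**Proposition 2.** Let $\hat p$ be the table of proportions of cases in the cells of any fixed grid on $I\times(I+m)$. Suppose that the first-event kernel has order $R$. For every $n$, the test that rejects when
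$$
s_{R+1}(\hat p)>\big\{1+\sqrt{\log(1/\alpha)}\big\}/\sqrt n
$$
has level at most $\alpha$ under the sharp null hypothesis.

## 7. Discussion

The usual SCCS model is the first member of a hierarchy. It tolerates confounding of order 1, and each further pair of vaccination dates allows one more dimension of confounding to be removed. Stationarity and measurement of the time-varying confounders are not needed for identification.

Some restrictions remain. The effect must be transient and common to the vaccination cohorts. For a non-recurrent event and a non-null effect on the hazard, Assumption 1 is a rare-event approximation, although the test does not need that approximation. Theorems 2 and 4 use a constant effect with a known end, and Theorems 2–4 treat dates as continuous. We have not optimised the constants or the logarithmic factors in Theorem 2, and we have not studied numerical performance.

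## References

- Armstrong, T. B., Weidner, M. and Zeleneev, A. (2025). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.
- Athey, S., Bayati, M., Doudchenko, N., Imbens, G. and Khosravi, K. (2021). Matrix completion methods for causal panel data models. *J. Am. Statist. Assoc.* 116, 1716–1730.
- Bots, S. H. et al. (2025). Applying two approaches to detect unmeasured confounding due to time-varying variables in a self-controlled risk interval design evaluating COVID-19 vaccine safety signals, using myocarditis as a case example. *Am. J. Epidemiol.* 194, 208–219.
- Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39, 1012–1041.
- Callaway, B. and Tsyawo, E. S. (2023). Treatment effects in staggered adoption designs with non-parallel trends. arXiv:2308.02899.
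- Denz, R., Saatkamp, F., Meiszl, K. and Timmesfeld, N. (2026). The symmetric pair matching design: a self-controlled method with automatic adjustment for time effects. arXiv:2608.25979.
- Farias, V. F., Li, A. A. and Peng, T. (2021). Learning treatment effects in panels with general intervention patterns. arXiv:2106.02780.
- Farrington, C. P. (1995). Relative incidence estimation from case series for vaccine safety evaluation. *Biometrics* 51, 228–235.
- Farrington, C. P. and Whitaker, H. J. (2006). Semiparametric analysis of case series data. *Appl. Statist.* 55, 553–594.
- Farrington, C. P., Whitaker, H. J. and Hocine, M. N. (2009). Case series analysis for censored, perturbed, or curtailed post-event exposures. *Biostatistics* 10, 3–16.
- Farrington, C. P. et al. (2011). Self-controlled case series analysis with event-dependent observation periods. *J. Am. Statist. Assoc.* 106, 417–426.
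- Hallas, J. et al. (2021). The use of active comparators in self-controlled designs. *Am. J. Epidemiol.* 190, 2181–2187.
- Kalman, R. E. (1963). Mathematical description of linear dynamical systems. *J. SIAM Control* 1, 152–192.
- Kwapień, S. and Pełczyński, A. (1970). The main triangle projection in matrix spaces and its applications. *Studia Math.* 34, 43–68.
- Lee, D. S. (2008). Randomized experiments from non-random selection in U.S. House elections. *J. Econometrics* 142, 675–697.
- Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Relat. Fields* 113, 221–253.
- Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105, 987–993.
- Moon, H. R. and Weidner, M. (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. *Econometrica* 83, 1543–1579.
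- Perényi, G., Piccininni, M. and Stensrud, M. J. (2026). Causal inference from self-controlled case series. arXiv preprint, November 2026.
- Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. *Commun. Statist. Theory Methods* 23, 2379–2412.
- Temam, R. (1997). *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. Springer.
- Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 1–230.

# Supplementary Materials

## A. Proofs

We use Weyl's inequality, $s_{i+j+1}(X+Y)\le s_{i+1}(X)+s_{j+1}(Y)$. The *compression* of a kernel to the $K\times K$ grid is the matrix of its integrals over the cells, multiplied by $K$. It represents the operator on an orthonormal system of step functions, so its singular values do not exceed those of the kernel. The constants $c$ and $C$ may change from line to line.

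### A.1. Proof of Proposition 1

(1) We use the factorisation familiar from linear systems (Kalman, 1963). Let $\Phi(s,t)$ be the transition matrix among the $R$ states. It solves a linear differential equation with bounded coefficients, so it is invertible and $\Phi(s,t)=\Phi(0,s)^{-1}\Phi(0,t)$.

Let $e_t$ be the row vector indicating $Z_t$, equal to zero in the absorbing state. Since $E[e_t\mid\mathcal F_s]=e_s\Phi(s,t)$, the process $M_t=Ue_t\Phi(0,t)^{-1}$ is a martingale. Also $u(t)=M_th(t)$, where $h(t)=\Phi(0,t)r(t,\cdot)$. For Borel $B\subset[0,t)$, the event $\{A\in B\}$ lies in $\mathcal F_t$. Hence
$$
E[\mathbb 1(A\in B)u(t)]=E[\mathbb 1(A\in B)M_b]\,h(t),
$$
which is the required factorisation.

(2) Let $\Phi$ be the transition operator from time $a_1$ to time $a_0+m$. Let $g(a,z)$ be the assumed density, and put $h(t,z)=E[r(t,Z_t)\mid Z_{a_0+m}=z]$. By the Markov property, $x(a,t)$ is proportional to $\langle g(a,\cdot),\Phi h(t,\cdot)\rangle$. Both $g$ and $h$ define bounded operators, so $s_j(x)\le Cs_j(\Phi)$.

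We bound $s_j(\Phi)$ by the standard volume argument (Temam, 1997, Chapter V). The generator $\mathcal L_t$ satisfies $\langle\mathcal L_t\phi,\phi\rangle\le-c\|\nabla\phi\|^2+C\|\phi\|^2$. Evolve $j$ smooth orthonormal functions by the backward equation, and let $\phi_1,\dots,\phi_j$ be an orthonormal basis of their current span. The logarithm of the volume that they span has derivative
$$
\sum_{i\le j}\langle\mathcal L_t\phi_i,\phi_i\rangle\le Cj-cj^{1+2/d},
$$
because $\sum_i\|\nabla\phi_i\|^2$ is at least the sum of the first $j$ eigenvalues of the Laplacian. Taking the supremum over initial functions gives
$$
s_j(\Phi)^j\le\prod_{i\le j}s_i(\Phi)\le\exp(Cj-cj^{1+2/d}).\qquad\square
$$

### A.2. Proof of Theorem 1

(1) Let $(\theta,g,h)$ and $(\tilde\theta,\tilde g,\tilde h)$ give the same law of the case data. By positivity, we may take $\nu$ to be their common law of $A$ among cases. This only rescales $g$ and $\tilde g$.

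By (1) and Fubini's theorem, there are dates $a_1<\dots<a_{2R}<b-m$ at which the two models agree for almost every later $t$. Put $v_j=(g(a_j),-\tilde g(a_j))$ and $k(t)=(h(t),\tilde h(t))$, both in $\mathbb R^{2R}$. For almost every $t>a_j$,
$$
v_j^\top k(t)=x(a_j,t)\Big\{1-\frac{\theta(t-a_j)}{\tilde\theta(t-a_j)}\Big\},\qquad x(a_j,t)>0. \tag{3}
$$
For almost every $t\in(a_{2R}+m,b]$, all these inner products vanish and $k(t)\ne0$. Thus the $2R$ vectors $v_j$ lie in a hyperplane, and some $v_i$ is in the span of its predecessors. If $i=1$, then $v_1=0$ and (3) proves the claim.

Otherwise, suppose that $\{\theta\ne\tilde\theta\}$ has positive measure, with essential supremum $s^*\in(0,m]$. For $j<i$, the inner product (3) vanishes for almost every $t>a_{i-1}+s^*$. The same therefore holds for $j=i$. It follows that $\theta(s)=\tilde\theta(s)$ for almost every
$$
s>\max\{0,\ s^*-(a_i-a_{i-1})\}.
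$$
This contradicts the definition of $s^*$.

(2) Let the dates be $a_1,a_2,\dots$, and write $V_j(t)=\mathbb 1(a_j<t\le a_j+m)$. In both models, events are Poisson given the date. In the first model there is no effect, and cohort $j$ has untreated intensity
$$
u_j=1\quad(j\le R),\qquad u_j=\vartheta^{V_j-V_R}\quad(j>R).
$$
In the second, the effect is $\vartheta$ and the untreated intensity is $\vartheta^{-V_j}u_j$. This equals $\vartheta^{-V_j}$ for $j<R$ and $\vartheta^{-V_R}$ for $j\ge R$. Each model has at most $R$ different untreated intensities, so each has order $R$. The observed intensities coincide. $\square$

### A.3. Proof of Theorem 2: upper bound

Let $F_v=E_c\hat F_v$ and $X(\vartheta)=F_1/\vartheta+F_0$. Then $X(\theta)$ is the compression of $x$, so $s_{R+1}(X(\theta))\le\varepsilon_R$. Put $\Delta=\kappa\|\hat F_1-F_1\|+\|\hat F_0-F_0\|$, in operator norm. By (2), $s_{R+1}(X(\hat\theta_R))\le\varepsilon_R+2\Delta$. Weyl's inequality gives
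$$
|1/\hat\theta_R-1/\theta|\;s_{2R+1}(F_1)\le2\varepsilon_R+2\Delta. \tag{4}
$$

The matrix $F_1$ is triangular. Its diagonal entries are at least $(2\kappa^2K)^{-1}$, and $s_1(F_1)\le\kappa^2$. Therefore
$$
(2\kappa^2K)^{-K}\le\det F_1\le\kappa^{4R}s_{2R+1}(F_1)^{K-2R}.
$$
Since $2R/(K-2R)\le1/\log(eR)$ and $K\le5R^2$,
$$
s_{2R+1}(F_1)\ge(2\kappa^2K)^{-1}(2\kappa^4K)^{-2R/(K-2R)}\ge c/K. \tag{5}
$$

Each $\hat F_v$ is an average of $n$ independent copies of a matrix $H$ whose Frobenius norm is at most $KS$. Hence $E_c\Delta\le CK/\sqrt n$. With (4) and (5), this proves the upper bound for fixed order $R$.

For the general bound, we may assume $\rho_n<1$. A minimising $R$ is then at most $n^{1/3}$, so $K\le\sqrt n$ for large $n$. Cases with $S>4\kappa\log n$ contribute at most $CK/n$ to $E_c\Delta$, by Assumption 2. Set $H=0$ for these cases, so that $\|H\|\le CK\log n$.

By Cauchy–Schwarz, $HH^\top\preceq K^2S\operatorname{diag}(\text{row counts})$. Each expected row count is at most $\kappa^2/K$. Thus $\|E_cHH^\top\|\le CK\log n$, and likewise for $H^\top H$.

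The matrix Bernstein inequality (Tropp, 2015, Theorem 6.1.1) applies to a sum $Z$ of independent centred $K\times K$ matrices with norms at most $\beta$. If $\|EZZ^\top\|$ and $\|EZ^\top Z\|$ are at most $\sigma^2$, it gives
$$
E\|Z\|\le\sigma\sqrt{2\log2K}+\tfrac13\beta\log2K.
$$
Consequently $E_c\Delta\le C\sqrt{K/n}\,\log n$. By (4), (5) and $K\le CR\log n$,
$$
E_c|\hat\theta_R-\theta|\le CK\big(\varepsilon_R+\sqrt{K/n}\,\log n\big)\le C\rho_n\log^3n.\qquad\square
$$

### A.4. Proof of Theorem 2: lower bound

We construct two priors with different effects and almost the same law of the data. Matching moments of priors is a known device (Lepski et al., 1999; Cai and Low, 2011). Here the moments must agree after multiplication by $\theta^V$, while both kernels keep low rank. Products of kernels below are pointwise, and all $o(1)$ terms are uniform in $\varepsilon$.

**Step 1: reduction to densities.** Every bounded probability density $\theta^Vx$ on the square arises from Assumption 1 with $S=1$. Take $A$ uniform on $I$. Given $A$, let $N^\infty$ have at most one later event, with subdensity $\eta x(y,\cdot)$ for a small $\eta>0$. For $N^a$, multiply this subdensity by $\theta$ on $(a,a+m]$. Events before $A$ do not enter the data and can be added to make $CRR_m$ well defined.

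Constant kernels with effects $1$ and $\exp(c/\sqrt n)$ give densities at chi-squared distance $O(c^2/n)$. Le Cam's two-point bound shows that the risk is at least of order $n^{-1/2}$ for every $\varepsilon$. This proves optimality for fixed $R$, and lets us assume $\rho_n\ge11/\sqrt n$.

Let $K_0$ be the largest power of two with $(3K_0)^{3/2}/\sqrt n\le\rho_n/2$. Let $K_1$ be the smallest power of two that is at least $n$. Put
$$
D=\lceil\log n\rceil,\qquad\lambda=D^{-2},\qquad
\delta=\frac{K_0^{3/2}}{D^6\sqrt n},\qquad L=\big\lceil D\sqrt{n/K_0}\,\big\rceil .
$$
Then $c\rho_n\le\delta D^6\le\rho_n/2$.

**Step 2: decomposition of the window.** Call a power of two $K<K_1$ a *level*. There are at most $2D$ levels. At level $K$, divide $[0,1)$ into $K$ equal intervals, with left halves $T_i$ and right halves $T_i'$. For independent uniform signs $\xi_i$, define
$$
M_K(y,z)=\sum_i\mathbb 1_{T_i'}(y)\mathbb 1_{T_i}(z),\qquad
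G(y,z)=\Big(\sum_i\xi_i\mathbb 1_{T_i'}(y)\Big)\Big(\sum_j\xi_j\mathbb 1_{T_j}(z)\Big).
$$
The kernel $G$ has rank one, $EG=M_K$, and $\|M_K\|_*=1/2$.

Let $B_K$ be the sum of $M_{K'}$ over the levels $K'<K$. It is the indicator of $K-1$ disjoint rectangles. It vanishes on the diagonal cells of the $K\times K$ grid and equals $V$ elsewhere. Write $B=B_{K_0}$ and $B'=B_{K_1}-B_{K_0}$. Then $B'$ is supported on the diagonal cells of the $K_0\times K_0$ grid. Every $G$ of level below $K_0$ vanishes on those cells.

**Step 3: matching moments.** For polynomials of degree at most $D$, Bernstein's inequality gives $|p'(0)|\le D\sup_{[-1,1]}|p|$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\omega=\omega^+-\omega^-$ on $[-1,1]$, of total variation at most $D$, with $\int p\,d\omega=p'(0)$ for all such polynomials.

Fix a set of levels and a sign. At each level, draw an independent Poisson process of pairs $(v,G)$ with intensity $(\delta/\lambda)\,\omega^\pm\otimes\operatorname{Law}(G)$. Let $\Gamma^\pm$ be the product of $1+\lambda vG$ over all the pairs. For points $q_1,\dots,q_d$ of the square,
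$$
E\prod_{l\le d}\Gamma^\pm(q_l)=\exp\Big[\frac\delta\lambda\sum_K\int\Big\{E\prod_{l\le d}\big(1+\lambda vG(q_l)\big)-1\Big\}\,\omega^\pm(dv)\Big].
$$
The integrand is a polynomial of degree at most $d$, with derivative $\lambda\sum_lM_K(q_l)$ at zero. Thus $\Gamma^+$ and $\exp(\delta\sum_KM_K)\Gamma^-$ have the same joint moments of all orders $d\le D$.

Let $P^\pm$ be this product for the levels below $K_0$. Let $Q^\pm$ be an independent product for the remaining levels. By independence,
$$
Y^+=(Q^+-1)P^+\qquad\text{and}\qquad Y^-=(e^{\delta B'}Q^--1)\,e^{\delta B}P^-
$$
also have the same joint moments up to order $D$. Since $P^-=1$ wherever $B'\ne0$,
$$
e^{\delta B}+Y^-=e^{\delta(B+B')}\{1+(Q^--1)P^-\}. \tag{6}
$$

**Step 4: the priors.** Using $L$ independent copies of these products, set
$$
x^+=e^{\delta B}+\frac1L\sum_{i\le L}(Q_i^+-1)P_i^+,\qquad
x^-=1+\frac1L\sum_{i\le L}(Q_i^--1)P_i^- .
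$$
The first prior has $\theta=1$ and $f^+=x^+$. The second has $\theta=e^\delta$ and $f^-=e^{\delta V}x^-$. Dividing $x^\pm$ and $f^\pm$ by $\int f^\pm$ gives models as in Step 1.

The total number $J$ of pairs in one copy is Poisson with mean $\mu\le2\delta D^4\le D^{-2}$. Expanding $(Q^\pm-1)P^\pm$ gives at most $2^J-1$ terms of the form $\beta\,p\otimes q$, where $p$ and $q$ take values in $\{0,\pm1\}$. The absolute coefficients sum to at most $(1+\lambda)^J-1$.

Across the $L$ copies, the expected number of terms is at most $L(e^\mu-1)\le8K_0/D$. After division by $L$, the expected sum of absolute coefficients is at most $e^{\lambda\mu}-1\le4\delta D^2$. By Markov's inequality, with probability $1-o(1)$ there are at most $K_0$ terms, with $\sum|\beta|\le\delta D^3$.

On this event, $x^\pm=1+o(1)$ uniformly and $\|x^\pm-1\|_*\le2\delta D^3$. Moreover, $x^\pm$ is a sum of at most $3K_0$ nonnegative kernels of rank one. This follows from $e^{\delta B}=1+(e^\delta-1)B$ and
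$$
1+p\otimes q=\tfrac12(1+p)\otimes(1+q)+\tfrac12(1-p)\otimes(1-q),
$$
after absorbing the sign of $\beta$ into $q$. In particular, the kernels can be realised with $3K_0$ latent classes.

The normalised kernels therefore have $s_{j+1}=0$ for $j\ge3K_0$. For $j<3K_0$, the definitions of $\rho_n$ and $K_0$ give $j\varepsilon_j\ge\rho_n/2$, so
$$
s_{j+1}\le\frac{4\delta D^3}{j}\le\frac{\rho_n}{2j}\le\varepsilon_j.
$$
Thus both priors give probability $1-o(1)$ to $\mathcal P(\varepsilon)$.

**Step 5: truncation and a moment bound.** Put $\bar Y^\pm=Y^\pm\mathbb 1(J\le D^2/4)$. By (6),
$$
|Y^\pm|\le e^\delta(1+\lambda)^J-1.
$$
Hence $|\bar Y^\pm|\le1/3$ for large $n$, and always $|Y^\pm|\le2e^{J/D^2}$. The joint moments of $\bar Y^+$ and $\bar Y^-$ of order at most $D$ differ by at most
$$
\tau=2^{D+1}\sum_{k>D^2/4}\frac{(e^{1/D}\mu)^k}{k!}\le\exp(-cD^2\log D). \tag{7}
$$
Also $\Pr(J>D^2/4)\le\tau$.

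We claim that for every fixed kernel $H$ with $|H|\le1$ and every integer $d\ge1$,
$$
\Big(E\Big|\int\bar Y^\pm H\Big|^d\Big)^{1/d}\le Cd/K_0. \tag{8}
$$
First take one $G$ of level $K$. Then $\int GH=\sum_{i,j}h_{ij}\xi_i\xi_j$ with $|h_{ij}|\le K^{-2}$. Every monomial in the signs has nonnegative expectation. For even $d$, it follows that
$$
E\Big(\int GH\Big)^d\le K^{-2d}E\Big(\sum_i\xi_i\Big)^{2d}\le(2d/K)^d.
$$
Odd orders follow from the next even order, with a larger constant.

Now condition on everything except the signs in $Q^\pm$, with $J\le D^2/4$. Write
$$
Q^\pm-1=\sum_k\lambda v_kG_k\prod_{i<k}(1+\lambda v_iG_i).
$$
Thus $\int Y^+H$ is a sum of at most $D^2/4$ terms $\lambda\int G_kH_k$. Each $G_k$ has level at least $K_0$, and each $H_k$ is bounded by $C$ and independent of $G_k$. By (6), the same holds for $\int Y^-H$, apart from the term $\int e^{\delta B}(e^{\delta B'}-1)H=O(1/K_0)$. Minkowski's inequality proves (8).

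**Step 6: comparison of the data laws.** Let $\Pi_f$ be the law of a Poisson process on the square with intensity $4nf$. Start from $e^{\delta B}+L^{-1}\sum_i\bar Y_i^+$ and replace the summands by $\bar Y_i^-$, one at a time. In one replacement, condition on the other summands. Together with $e^{\delta B}$, they form a function $f$ with $2/3\le f\le2$.

Let $\Lambda^\pm$ be the density of the mixture $E\,\Pi_{f+\bar Y^\pm/L}$ with respect to $\Pi_f$. Under $\Pi_f$, the product of the likelihood ratios of $\Pi_{f+h}$ and $\Pi_{f+h'}$ has mean $\exp(4n\int hh'/f)$. Expanding this exponential gives
$$
\int(\Lambda^+-\Lambda^-)^2\,d\Pi_f=\sum_{d\ge1}\frac{\gamma^d}{d!}\Big\|E(\bar Y^+)^{\otimes d}-E(\bar Y^-)^{\otimes d}\Big\|^2,\qquad\gamma=\frac{4n}{L^2}\le\frac{4K_0}{D^2}.
$$
The norm is that of $L^2$ with weight $(1/f)^{\otimes d}$.

By (7), the terms with $d\le D$ sum to at most $D(6n)^D\tau^2\le n^{-4}$ for large $n$. For $d>D$, use
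$$
\|E\bar Y^{\otimes d}\|^2=E\Big(\int\bar Y\bar Y'/f\Big)^d,
$$
where $\bar Y'$ is an independent copy of $\bar Y$. Apply (8) with $H=\bar Y'/f$, together with $d!\ge(d/e)^d$. These terms then sum to at most $4\sum_{d>D}(C/D^2)^d\le n^{-4}$.

Each replacement therefore costs at most $n^{-2}$ in total variation, and there are $L\le n$ replacements. Condition both priors on the event in Step 4 and on no copy being truncated. This costs $o(1)+2L\tau=o(1)$.

The two endpoints are now $f^+$ and, by (6), $e^{\delta B_{K_1}}x^-$. Replacing $B_{K_1}$ by $V$ changes the Poisson intensity by at most $Cn\delta/K_1=o(1)$ in $L^1$, and this bounds the change in total variation. Hence the mixtures of $\Pi_{f^+}$ and $\Pi_{f^-}$ are $o(1)$ apart.

With probability $1-o(1)$, either process has at least $n$ points. Given $f^\pm$, a random selection of $n$ of them is an independent sample from $f^\pm/\int f^\pm$. The two mixture laws of the case data are thus also $o(1)$ apart. Their effects differ by at least $\delta$. Le Cam's bound gives risk at least $c\delta\ge c\rho_n/\log^6n$. $\square$

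### A.5. Proof of Theorem 3

Let $f_k$ be the mean event density on the $k$th square. For $\phi\in\mathcal D$, write $\phi f_k$ for this density multiplied by $\phi(t-a)$. Define
$$
\psi_K(\phi,f)=\max_k s_{2R+1}\big(\text{compression of }\phi f_k\text{ to the }K\times K\text{ grid}\big).
$$
Consider all $\phi\in\mathcal D$ with $\|\phi\|_\infty=1$ and all measurable $f_k$ with values in $[\kappa^{-2},\kappa^2]$. With the weak-star topology on the $f_k$, this set is compact. Each $\psi_K$ is continuous on it, and $\psi_K$ is nondecreasing along powers of two.

Fix $(\phi,f)$, and let $e_k$ be the right endpoint of the essential support of $\phi$. For almost every $y$, the row $z\mapsto(\phi f_k)(y,z)$ has essential support ending at $z=y$. These rows are linearly independent, so $\phi f_k$ has infinite rank. Its compressions converge to it in Hilbert–Schmidt norm. Hence $\psi_K(\phi,f)>0$ for some power of two $K$.

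The increasing open sets $\{\psi_K>0\}$ thus cover a compact set. So there are one $K$ and one $c>0$ with $\psi_K(\phi,f)\ge c\|\phi\|_\infty$ for all $\phi\in\mathcal D$ and all admissible $f$.

Let $X_k=E_c\hat X_k$ and $w_0=1/\theta$. Each $X_k(w_0)$ has rank at most $R$. By Weyl's inequality and the definition of $\hat w$,
$$
c\|\hat w-w_0\|_\infty\le\max_ks_{R+1}(X_k(\hat w))\le2\max_k\sup_{w\in\mathcal W}\|\hat X_k(w)-X_k(w)\|.
$$
The last difference is linear in finitely many bounded coefficients of $w$. Its entries are centred sample means with variance $O(1/n)$, so the supremum has expectation $O(n^{-1/2})$. Taking reciprocals costs at most a factor $\kappa^2$. $\square$

### A.6. Proof of Theorem 4

Put $h=n^{-1/4}$. Each case contributes total weight at most $S/h$, so $\operatorname{Var}\Sigma_v\le Cn^{-1/2}$. Moreover,
$$
E_c\Sigma_0\ge\frac1\kappa\int_h^1\frac{1-s}{s}\,ds\ge c\log n,\qquad
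\frac{E_c\Sigma_1}{\theta}-E_c\Sigma_0=\iint_{|y-z|>h}\frac{x(y,z)}{y-z}\,dy\,dz .
$$
At frequency $\zeta\ne0$, the Fourier transform of $\mathbb 1(|s|>h)/s$ has modulus $2|\int_{h|\zeta|}^\infty s^{-1}\sin s\,ds|\le\pi$. Convolution with this function therefore has operator norm at most $\pi$. Expanding $x$ in its singular functions bounds the double integral by $\pi\|x\|_*$ in absolute value. Hence $E_c|\Sigma_1-\theta\Sigma_0|\le C$.

By Chebyshev's inequality, $\Sigma_0\ge E_c\Sigma_0/2$ except with probability $O(n^{-1/2})$. It follows that $E_c|\tilde\theta-\theta|\le C/\log n$.

For the lower bound, use Steps 1 and 2 of A.4 with $\delta=c/\log n$. Compare $\theta=1$ and $x\propto e^{\delta B_{K_1}}$ with $\theta=e^\delta$ and constant $x$. Both models are admissible for small $c$, because
$$
\|e^{\delta B_{K_1}}\|_*\le1+\tfrac12(e^\delta-1)\log_2K_1\le2.
$$
The functions $V$ and $B_{K_1}$ differ on a set of area at most $1/n$. The two normalised densities are thus $O(\delta/n)$ apart in $L^1$, and the laws of the samples are $O(\delta)$ apart in total variation. Le Cam's bound gives risk at least $c/\log n$. $\square$

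### A.7. Proof of Proposition 2

Under the null hypothesis, $p=E_c\hat p$ has rank at most $R$ by (1). Thus $s_{R+1}(\hat p)$ is at most the Frobenius norm of $\hat p-p$. Each case occupies at most one cell, so this norm has expectation at most $n^{-1/2}$. Replacing one case changes it by at most $\sqrt2/n$. By the bounded differences inequality, it exceeds its expectation by more than $s$ with probability at most $\exp(-ns^2)$. Take $s=\sqrt{\log(1/\alpha)/n}$. $\square$
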